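\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Ad}{\mathbf A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
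\newcommand{\cZ}{\mathcal Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Cov}{\mathrm{Cov}}

\title[Integral points over nonclosed constant fields]{Integral points on log Fano varieties over nonclosed constant fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassett and Tschinkel proved density of integral points on log Fano varieties with positive boundary over the function field of a curve, for algebraically closed constants. We allow any pseudo-algebraically closed constant field of characteristic zero, and any smooth variety with a very free $\bA^1$-curve over one completion. An obstruction of Brauer--Manin type is then the only one to density and to strong approximation. We deduce an integral Hasse principle for log Fano hypersurfaces of bounded height over $\bF_q[t]$, in large characteristic.
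\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $F=k(B)$ be the function field of a smooth projective geometrically connected curve. Consider a smooth projective variety $X$ over $F$ and a smooth divisor $D\subset X$ such that
\begin{equation}\label{eqn:HT}
\begin{array}{c}
D\text{ is geometrically rationally connected, and}\\
\cN_{D/X}\text{ is effective and nontrivial.}
\end{array}
\end{equation}
The first condition holds if $-(K_X+D)$ is ample.

For algebraically closed $k$, Hassett and Tschinkel \cite{HT} showed that the $S$-integral points of a model of $(X,D)$ are Zariski dense, provided $S$ is nonempty and contains the places below the singular points of the model. Chen and Zhu \cite{CZ1} weakened the condition on the normal bundle to $\bA^1$-connectedness of $X\setminus D$. Strong approximation has been proved for affine complete intersections of low degree \cite{CZ2} and for homogeneous spaces of semisimple groups \cite{CT}. The constants are algebraically closed in each of these results.

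Over other constant fields the problem becomes arithmetic. The proof in \cite{HT} starts from a rational point of $D$, which need no longer exist, and local points are now constrained by reciprocity laws. We give a necessary and sufficient condition when $k$ is {\em pseudo-algebraically closed} (PAC), meaning that every geometrically integral $k$-variety has a rational point. Algebraically closed fields are PAC, and so are infinite ultraproducts of finite fields \cite{FJ}.

\begin{theo}\label{theo:intro}
Let $k$ be PAC, let $(X,D)$ satisfy \eqref{eqn:HT}, and let $v$ be a place of $F$. There is an open neighborhood $\Omega_v$ of $D(F_v)$ in $X(F_v)$ such that, for every integral model and every finite set of places $S\ni v$, the following are equivalent:
\begin{itemize}
\item the $S$-integral points lying in $\Omega_v$ are Zariski dense;
\item some unobstructed $S$-integral adelic point has its $v$-component in $\Omega_v$.
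\end{itemize}
\end{theo}

The obstruction is given in Definition~\ref{defi:unob}. It is the Brauer--Manin obstruction when $k$ is pseudo-finite and $X\setminus D$ is geometrically simply connected. For algebraically closed $k$ we recover the theorem of \cite{HT}. Our main result, Theorem~\ref{theo:main}, drops \eqref{eqn:HT} and adds approximation at all places other than $v$. Theorem~\ref{theo:large} is a density statement for real, $p$-adic and other large constant fields. Here is a consequence over global fields.

\begin{coro}\label{coro:finite}
Given $n\ge4$, $1\le d<n$ and $m$, there is a number $p_0$ with the following property. Let $q$ be a power of a prime $p\ge p_0$, and let $\Phi\in\bF_q[t][x_1,\ldots,x_n]$ have degree $d$ in $x$ and degree at most $m$ in $t$. Assume that $\{\Phi=0\}$ is smooth over $\bF_q(t)$, and that the degree $d$ part of $\Phi$ is a nonsingular form with a nontrivial zero over $\bF_q((1/t))$. If $\Phi=0$ is solvable modulo every nonzero polynomial, then it is solvable in $\bF_q[t]$.
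\end{coro}

The inequality $d<n$ is the log Fano condition. For comparison, Birch's method \cite{Birch,Lee} needs more than $(d-1)2^d$ variables, though it needs no bound on $m$. We do not obtain Zariski density over a fixed finite constant field.

The proof takes place over $\bC$. We glue a piece of section in $X\setminus D$ to a piece very near $D$, using a circle of $\bA^1$-curves, so that all poles stay at $v$. Raising the order of the pole is an operation on components of spaces of integral points, and it commutes with the Galois group of $k$. In the limit the components become homotopy classes, and reciprocity provides an invariant one.

Several ideas come from the proper case. Geometrically irreducible spaces of curves were used to find points by Koll\'ar and Szab\'o \cite{KS}. Deformation equivalence after stabilization, and its use in local-global principles for zero-cycles, are due to Koll\'ar--Tian and Tian--Xu \cite{KT,TX}. Following Gournay \cite{Gournay}, Du--Guo--Xie and Wu \cite{DGX,Wu} make continuous sections holomorphic by inserting many small spheres; parametric versions are in \cite{HW,Stab}. Such spheres meet $D$ over uncontrolled points of $B$, which is why integral points need a different gluing.

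\section{Adelic points and statements of results}
\label{sect:statements}

We write $F_w$, $\cO_w$ and $k(w)$ for the completion at a place $w$, its valuation ring and its residue field. Put $G=\mathrm{Gal}(\bar k/k)$.

\begin{defi}
A {\em pair} $(X,D)$ is a smooth, geometrically connected, quasi-projective variety over $F$ together with a smooth divisor. We set $U=X\setminus D$ and $n=\dim X$. A {\em very free $\bA^1$-curve} over a field $L\supset F$ is a morphism $f:\bP^1_L\ra X_L$ such that $f^*D=e\cdot\infty$ for some $e\ge1$ and $f^*\cT_X(-\log D)$ is ample. The points $f(0)$, for $L=F_v$, are called {\em isotropic}. They form an open set $U(F_v)^{\iso}$.
\end{defi}

Since $X$ need not be proper, the smoothness of $D$ costs nothing. An $\bA^1$-curve meeting a normal crossings boundary meets it at a smooth point after some blow-ups of strata, and we may then discard the singular locus of the boundary.

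If a very free $\bA^1$-curve exists then $U$ has finite geometric fundamental group, also in the topological sense. Indeed, over $\bC$ the curves through one point give a dominant null-homotopic map to $U$.

An {\em integral model} is a flat separated $B$-scheme $\cU$ of finite type with generic fiber $U$. Its {\em $S$-integral points} are its sections over $B\setminus S$. Let $U(\Ad)$ be the restricted product of the $U(F_w)$ with respect to the $\cU(\cO_w)$, and let $U(\Ad^v)$ be the same product with $v$ omitted.

Let $k$ be PAC, so that it has cohomological dimension at most one \cite{FJ}. For a finite $G$-module $C$ and a dense open $B^\circ\subset B$, the Gysin sequence reads
\begin{equation}\label{eqn:gysin}
H^2(B^\circ,C(1))\xrightarrow{(\partial_w)}\bigoplus_{w\notin B^\circ}H^1(k(w),C)\xrightarrow{\sum\mathrm{cor}}H^1(k,C).
\end{equation}

\begin{defi}\label{defi:unob}
A point $(x_w)\in U(\Ad)$ {\em satisfies reciprocity} if
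$$\sum_w\mathrm{cor}_{k(w)/k}\,\partial_w\xi(x_w)=0\qquad\text{for all }\xi\in H^2(U,C(1))$$
and all finite $G$-modules $C$. If $G$ is procyclic we require this only for $C=\bZ/l$, $l\ge1$; it is then the Brauer--Manin condition. An adelic point is {\em unobstructed} if it lifts to an adelic point satisfying reciprocity on some geometrically connected and geometrically simply connected finite \'etale cover $\tilde U\ra U$ over $F$.
\end{defi}

When the geometric fundamental group is finite, a rational point lifts to a rational point on such a cover. It is therefore unobstructed, by \eqref{eqn:gysin}.

\begin{theo}\label{theo:main}
Let $k$ be PAC, $(X,D)$ any pair over $F$, $v$ a place, and $\Omega\subset U(\Ad^v)$ an open set. The rational points in $\Omega\times U(F_v)^{\iso}$ are Zariski dense if and only if this set contains an unobstructed adelic point.
\end{theo}

Theorem~\ref{theo:intro} follows, with $\Omega_v=U(F_v)^{\iso}\cup D(F_v)$, from a fact proved in Section~\ref{sect:curves}:

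\begin{prop}\label{prop:boundary}
If $X$ is projective and \eqref{eqn:HT} holds, then $D(F_v)$ has a neighborhood in $X(F_v)$ all of whose points off $D$ are isotropic.
\end{prop}

\begin{coro}\label{coro:strong}
In the situation of Theorem~\ref{theo:intro}, suppose $D(F_v)\neq\emptyset$ and that one of the following holds:
\begin{enumerate}
\item $U_{\bar F}$ is simply connected and $H^2(U_{\bar F},\bQ/\bZ)=0$;
\item $k$ is algebraically closed.
\end{enumerate}
Then every nonempty open subset of $U(\Ad^v)$ contains a Zariski dense set of rational points.
\end{coro}

\begin{proof}
In case (1) every $\xi$ comes from $F$, so all adelic points satisfy reciprocity.

In case (2) reciprocity is vacuous, and we must find the cover. Let $(x_w)_{w\ne v}$ be given. Take a finite set $T\not\ni v$ so large that, over $B^\circ=B\setminus(T\cup\{v\})$, the $x_w$ are integral and $\pi_1(\cU|_{B^\circ})$ is an extension of $\pi_1(B^\circ)$ by $\pi_1(U_{\bar F})$. The group $\pi_1(B^\circ)$ is free on a set containing inertia generators at the points of $T$. Hence the extension has a splitting compatible with each $x_w$, $w\in T$. This defines a cover $\tilde U$ to which all the $x_w$ lift.

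Let $(\tilde X,\tilde D)$ be the normalization of $X$ in $\tilde U$, with reduced boundary. By Abhyankar's lemma it is a pair and $\tilde D\ra D$ is \'etale. So $\tilde D$ is geometrically a disjoint union of copies $D_i$ of $D$. If $L$ is the pull-back of an ample class then $D_i^2\cdot L^{n-2}>0$ by \eqref{eqn:HT}, and the Hodge index theorem allows only one copy. Thus $\tilde D(F_v)\ne\emptyset$. A point of $\tilde U(F_v)$ close to $\tilde D(F_v)$ has isotropic image, and Theorem~\ref{theo:main} applies.
\end{proof}

\begin{rema}
Case (2) contains the theorem of \cite{HT}. Here $D(F)\ne\emptyset$ by \cite{GHS}. Above a place where the total spaces of a proper model of $(X,D)$ are nonsingular, the resulting section passes through smooth points of both fibers. Hensel's lemma then gives a local integral point.

The hypothesis $D(F_v)\ne\emptyset$ is necessary when $D$ is ample. Without it $U(F_v)$ is bounded \cite{Greenberg}. The coordinates of the $\{v\}$-integral points then lie in a finite-dimensional $k$-subspace of $F$, which is discrete at every place.
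\end{rema}

\begin{proof}[Proof of Corollary~\ref{coro:finite}]
Suppose there are counterexamples with $p\ra\infty$. Their ultraproduct is a polynomial $\Phi$ over $k[t]$, with $k$ PAC of characteristic zero, satisfying the same smoothness conditions. Solvability of congruences passes to the ultraproduct. By \cite{Greenberg}, $U=\{\Phi=0\}$ has integral points at all finite places, and the divisor $D$ at infinity has a point over $k((1/t))$. This divisor is Fano with normal bundle $\cO(1)$. Geometrically $U$ has the homotopy type of the Milnor fiber of the leading form, a bouquet of spheres of dimension $n-1\ge3$. Corollary~\ref{coro:strong} gives a solution in $k[t]$, hence solutions for infinitely many of the counterexamples.
\end{proof}

A field $k$ is {\em large} if every $k$-variety with a point over $k((\eps))$ has a point over $k$ \cite{Pop}. Real closed, $p$-adic and PAC fields are large.

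\begin{theo}\label{theo:large}
Let $k$ be large, $(X,D)$ a pair, and $s\in U(F)$ a point that is isotropic at $v$. Then every neighborhood of $s$ in $U(\Ad^v)$ contains a Zariski dense set of rational points.
\end{theo}

We make two reductions for Theorem~\ref{theo:main}. First, for a finite \'etale cover, $\cT_X(-\log D)$ pulls back to $\cT_{\tilde X}(-\log\tilde D)$. As $\bA^1$ is geometrically simply connected, a point of $\tilde U(F_v)$ is isotropic exactly when its image is. So we may replace $U$ by $\tilde U$.

Second, fix a proper closed subset of $U$ to be avoided, and take $\Omega$ to be a basic open set. Choose a countable elementary subfield $k_0\subset k$ over which these data, the pair, $v$ and a very free curve through $x_v$ are defined. Passing to the union of a chain of such fields, we may assume that $x_w$ is defined over $k_0(B)_w$ for each of the countably many places of $k_0(B)$, and is integral at all other places of $F$. The field $k_0$ is PAC and its Galois group is a quotient of $G$. Thus $H^1(k_0,C)$ injects into $H^1(k,C)$, and reciprocity descends. It remains to prove:

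\begin{theo}[Simply connected case]\label{theo:second}
Let $k$ be countable and PAC, and let $U$ be geometrically simply connected. Suppose that $(x_w)\in\Omega\times U(F_v)^{\iso}$ satisfies reciprocity. Then the rational points in $\Omega\times U(F_v)^{\iso}$ are Zariski dense.
\end{theo}

Local conditions will be imposed as follows. Let $V$ be a smooth quasi-projective $F$-variety, $y_1,\ldots,y_m$ \'etale coordinates at a point of $V(F_w)$, and $t\in F$ a uniformizer at $w$. Near that point, the conditions $y_i\in c_i+t^{r_i}\cO_w$, with $c_i\in F$ and $r_i\gg0$, define a basis of neighborhoods, which we call {\em boxes}. A box is the set of $\cO_w$-points of a smooth quasi-projective model of $V$ at $w$, obtained by dilatations \cite[Ch.~3]{BLR}. The functions $t^{-r_i}(y_i-c_i)$ are \'etale coordinates along its special fiber and identify that fiber with $\bA^m_{k(w)}$.

The residue of a class $\xi\in H^2(V,C(1))$ along this fiber lies in $H^1(\bA^m_{k(w)},C)=H^1(k(w),C)$. Hence {\em $\partial_w\xi(x)$ is constant on a box, and equal to that residue.}

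\section{Log tangent bundles and very free curves}
\label{sect:curves}

Let $1_D$ be the canonical section of $\cO_X(D)$, and $Y$ the complement of the zero section in this line bundle. The function $\lambda(\ell)=1_D/\ell$ is a smooth morphism $Y\ra\bA^1$. Its nonzero fibers are copies of $U$, and its relative tangent bundle is the pull-back of $\cT_X(-\log D)$. Equivalently, $X\ra[\bA^1/\bG_m]$ is smooth with relative tangent bundle $\cT_X(-\log D)$.

This gives the following form of the deformation theory of \cite{HT,CZ3}. Let $\cC\ra\bA^1$ be a flat projective family of curves and $\cG\subset\cC$ an effective Cartier divisor. Consider the scheme of maps $\varphi$ from fibers of $\cC$ to $X$, equipped with an isomorphism between $\varphi^*(\cO(D),1_D)$ and the restriction of $(\cO(\cG),1_{\cG})$. Its relative tangent and obstruction spaces are $H^0$ and $H^1$ of $\varphi^*\cT_X(-\log D)$.

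In particular, the very free $\bA^1$-curves with contact order $e$ form a smooth scheme $H$. For $f\in H$ put
$$p(f)=f(0),\qquad q_\mu(f)=\mu^{-e}\,1_D(f(1/\mu))\in\lambda^{-1}(\mu^e).$$
The second expression is regular at $\mu=0$, where it gives the {\em leading term} $q(f)=q_0(f)$. The differentials of $p$ and $q_\mu$ are evaluation at $0$ and $1/\mu$. By ampleness, each $q_\mu$ is smooth, and so is
\begin{equation}\label{eqn:pq}
(p,q):H\ra U\times\lambda^{-1}(0).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
(Compare \cite{CZ1}.) Let $y\in D(F_v)$. Over $\bar F_v$ there is a very free rational curve in $D$ through $y$ on which $\cN_{D/X}$ has positive degree \cite[\S3]{HT}. Attach its conjugates to a constant handle and smooth, as in \cite{Ko99}. We get a very free $\varphi:\bP^1\ra D$ over $F_v$ with $\varphi(0)=y$ and $e=\deg\varphi^*\cN_{D/X}>0$. The restriction of $\cT_X(-\log D)$ to $D$ is the Atiyah extension of $\cN_{D/X}$. Its pull-back is a nonsplit extension of an ample bundle by $\cO_{\bP^1}$, so it is ample \cite[\S3]{HT}.

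Take $\cC=\bP^1\times\bA^1$ and $\cG=(\bP^1\times0)+e(\infty\times\bA^1)$. The deformation space is smooth over $\bA^1$ at $\varphi$. Evaluation at $0$ is a smooth map from it to $Y$, hence to $X$. So the $F_v$-points near $\varphi$ cover a neighborhood of $y$. Those mapping off $D$ lie over $\bA^1\setminus0$ and are very free $\bA^1$-curves.
\end{proof}

\begin{lemm}\label{lemm:sum}
Let $f$ and $f'$ be very free $\bA^1$-curves over $F_v$ and $\bar F_v$ respectively, with $f(\infty)=f'(\infty)$. There is an unobstructed comb with contracted handle, whose teeth are $f(z^j)$ and the conjugates of $f'(cz^{j'})$ for suitable $j,j',c$, which deforms to very free $\bA^1$-curves over $F_v$ passing arbitrarily close to $f(0)$.
\end{lemm}

\begin{proof}
Choose $j,j',c$ so that the teeth $f_1=f(z^j),f_2,\ldots,f_m$ have the same contact order $e$ and the same leading term. Choose distinct $z_i\in\bar F_v$ that are permuted by the Galois group as the $f_i$ are. Let $\cC$ be the blow-up of $\bP^1_z\times\bA^1_\mu$ at the points $(z_i,0)$. Then
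$$\zeta=\mu^{-1}\textstyle\prod_i(z-z_i):\cC\ra\bP^1$$
is a morphism. It contracts the handle of the central fiber to $\infty$ and is an isomorphism on each exceptional curve $E_i$.

Put $\cG=\zeta^*(e\cdot\infty)$. Let $\varphi$ be $f_i\circ\zeta$ on $E_i$ and constant on the handle. Equality of the leading terms supplies the required isomorphism. The bundle $\varphi^*\cT_X(-\log D)$ is trivial on the handle and ample on the teeth. So it has no $H^1$, even after twisting down by a smooth point of the handle and a smooth point of $E_1$. The nearby $F_v$-points with $\mu\ne0$ are thus very free, and they send $z_1$ close to $f(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:large}]
We insert a curve at $v$, in the spirit of \cite{RS}. Write $B\setminus\{v\}=\mathrm{Spec}\,R$. Using boxes, choose a smooth model $\cU$ over $R$ with $s\in\cU(R)$, whose integral points lie in the given neighborhood. Identify the formal neighborhood of $s$ in $\cU$ with that of the zero section in $Q=s^*\cT_{\cU/R}$.

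On the scheme of very free $\bA^1$-curves with $h(0)=s$, the map $h\mapsto h'(0)\in Q\otimes F$ is smooth. Choose a subvariety that is \'etale over $Q\otimes F$ and has an $F_v$-point. This map identifies a box in it, with model $\cH$, with a coset $\nu_0+\Lambda$ of a lattice in $Q\otimes F_v$. Let $t$ be a uniformizer at $v$. For $N\gg0$, Serre's theorems show that
$$Q+t^{-N}\Lambda=Q\otimes F_v$$
and that the vectors $\nu_1\in Q\cap t^{-N}(\nu_0+\Lambda)$ are Zariski dense in $Q\otimes F$.

Given such a vector, we solve $g=h(\eps t^{-N})$ for $g\in\cU(R[[\eps]])$ and $h\in\cH(\cO_v[[\eps]])$, where
$$g=\eps\nu_1+\eps^2\nu_2+\cdots,\qquad h'(0)=t^N\nu_1+\eps\lambda_1+\eps^2\lambda_2+\cdots$$
with $\nu_j\in Q$ and $\lambda_j\in\Lambda$. The coefficient of $\eps^{j+1}$ prescribes $\nu_{j+1}-t^{-N}\lambda_j$ in terms of earlier unknowns, so there is a solution.

Inside $F_v((\eps))$, the fraction fields of $R[[\eps]]$ and $\cO_v[[\eps]]$ intersect in the function field of $B_{k((\eps))}$ \cite{HH}. So $g$ is a point over that function field. At a place specializing into $\mathrm{Spec}\,R$ it is integral because $g\in\cU(R[[\eps]])$. At a place other than $v$ specializing to $v$, it is integral because $h(\eps t^{-N})\in U(\cO_v[[\eps]][1/t])$. Finally, $g$ avoids a given hypersurface if $\nu_1$ is off its tangent cone at $s$. As $k$ is large, the scheme of sections of $\cU$ of the same degree, not contained in that hypersurface, has a $k$-point.
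\end{proof}

\section{Gluing and full families}
\label{sect:gluing}

We work over $\bC$ until Definition~\ref{defi:full}. A {\em family} is continuous in a parameter $\tau\in[0,1]$, with domain independent of $\tau$.

\begin{lemm}\label{lemm:mergelyan}
Let $\pi:E\ra Q$ be a holomorphic submersion and $L\subsetneq B$ a subcomplex of a smooth triangulation. Let $b_\tau$ be a family of holomorphic maps from a neighborhood of $L$ to $Q$. Let $u_\tau:L\ra E$ be a family of continuous lifts, holomorphic in the interior of $L$. Then $u_\tau$ can be uniformly approximated by families of holomorphic lifts defined near $L$. At $\tau=0,1$ one may use any sufficiently close holomorphic lifts.
\end{lemm}

\begin{proof}
By Mergelyan's theorem, each $u_\tau$ is locally a uniform limit of holomorphic maps. Poletsky's theorem says that the graph of such a map on a Stein compact has a Stein neighborhood $O\subset B\times E$; see \cite{Poletsky,FFW}. Embed $O$ in $\bC^m$ and put $\pi'=\mathrm{id}\times\pi$. A holomorphic complement to $\ker d\pi'$ in $O\times\bC^m$ gives a holomorphic map $\rho$ to $O$, defined near the graph of $\pi'$ in $(B\times Q)\times\bC^m$, with
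$$\pi'\rho(y,z)=y,\qquad\rho(\pi'(o),o)=o.$$
Approximating in $\bC^m$ by the Mergelyan--Bishop theorem \cite{FFW} and applying $\rho$ settles a single $\tau$. Now subdivide $[0,1]$ so that on each interval $u_\tau$ varies little and stays in one of finitely many sets $O$. Approximate at the division points, interpolate linearly in $\bC^m$, and apply $\rho$.
\end{proof}

Let $P,T\subset B$ be disjoint nonempty finite sets, and $(\cX,\cD)$ a smooth family of pairs over $B^\circ=B\setminus(P\cup T)$. Let $\cU\ra B\setminus P$ be a smooth morphism extending $\cX\setminus\cD$. Let $\cV\ra B\setminus T$ be a smooth morphism whose restriction to $B^\circ$ maps smoothly to the relative scheme of very free $\bA^1$-curves with contact order $e$. For $h\in\cV$ over $B^\circ$ we may then write $h(z)$, $p(h)$ and $q_\mu(h)$.

A {\em disc system} $\Delta\subset B\setminus T$ is a disjoint union of closed discs with real analytic boundary, one around each point of $P$. Let $\psi$ map each disc conformally onto $\{|z|\ge1\}\subset\bP^1$, sending $P$ to $\infty$. It extends across $\partial\Delta$.

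\begin{defi}
A {\em gluing datum} $(g,f,h)$ consists of holomorphic sections $g$ of $\cU$ near $\overline{B\setminus\Delta}$, $f$ of $\cV$ near $\partial\Delta$, and $h$ of $\cV$ near $\Delta$, such that $p(f)=g$ and $q(f)=q(h)$.
\end{defi}

For $r>1$ close to $1$, divide $B$ into
$$K=B\setminus\{|\psi|>1/r\},\quad R=\{1/r\le|\psi|\le r\},\quad W=\{|\psi|\ge r\}.$$
We seek sections $g,f,h$ over $K,R,W$ with
\begin{equation}\label{eqn:glue}
g=f(\psi^N)\ \text{ on }\partial K,\qquad f(\psi^N)=h(\psi^N)\ \text{ on }\partial W.
\end{equation}
Then $g$, $f(\psi^N)$ and $h(\psi^N)$ form a holomorphic section $s$ of $\cU$ over $B\setminus P$.

Sections over such compact pieces are understood to be continuous, holomorphic in the interior, and of Sobolev class $W^{1,2}$ on the boundary. Near a section that is holomorphic on a neighborhood of the piece, they form a complex Hilbert manifold. Charts come from fiberwise tubular neighborhoods, since $W^{1,2}$ of a circle is a Banach algebra.

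\begin{prop}\label{prop:glue}
Given a family of gluing data, there is for $N\gg0$ a family of solutions of \eqref{eqn:glue}, converging to the given family as $N\ra\infty$. At $\tau=0,1$ one may use any solutions converging to the data. The resulting sections satisfy $H^1(B,\cE(-T))=0$, where $\cE$ is any vector bundle that extends $s^*\cT_{\cU/B}$ and contains, near $P$, the derivatives of $h(\psi^N)$ with respect to $h$.
\end{prop}

\begin{proof}
Introduce parameters $\alpha\in W^{1,2}(\partial K)$ and $\mu\in W^{1,2}(\partial W)$, and consider
$$g=f(\alpha)\ \text{ on }\partial K,\qquad q_\mu(f)=q_\mu(h)\ \text{ on }\partial W.$$
A gluing datum solves these equations for $(\alpha,\mu)=0$. The system \eqref{eqn:glue} is the case $(\alpha,\mu)=(\psi^N,\psi^{-N})$, which tends to $0$. At a gluing datum the linearization is
$$(\dot g,\dot f,\dot h)\mapsto\big((\dot g-dp\,\dot f)|_{\partial K},\ (dq\,\dot h-dq\,\dot f)|_{\partial W}\big).$$

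We claim that this is onto, even if $\dot g$ must vanish on $T$. Let $(\eta_-,\eta_+)$ be in the target. Additive Cousin problems are solvable on the bordered surfaces $K\cup R$ and $R\cup W$, and $dq$ is surjective. Hence
$$\eta_-=\dot g-\beta_-,\qquad\eta_+=dq(\dot h-\beta_+),$$
with $\dot g|_T=0$ and $\beta_\pm$ holomorphic on $R$. By \eqref{eqn:pq}, $(dp,dq)$ is a surjection of vector bundles along $f$, and it splits near $R$. So some $\dot f$ has $dp\,\dot f=\beta_-$ and $dq\,\dot f=dq\,\beta_+$. This proves the claim.

By the implicit function theorem, near the given family the solutions form a Hilbert manifold that is submersive over the parameter space. A path in the fiber over $0$ moves to all nearby fibers, with prescribed nearby endpoints.

The linearization remains surjective at the new solutions. There $\mu$ has no zeros, so $\lambda^{-1}(\mu^e)$ is identified with $\cU$ over $\partial W$. The linearization then factors through the difference map for sections of $\cE(-T)$ over $K$, $R$ and $W$. The cokernel of that map is $H^1(B,\cE(-T))$.
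\end{proof}

We return to a pair over $F$. Our first use of gluing is to improve a given curve. For proper varieties, families like the following appear in \cite{Ko00} and \cite[Prop.~3.2]{TX}.

\begin{defi}\label{defi:full}
A geometric component $H$ of the scheme of very free $\bA^1$-curves is {\em full} if $p:H\ra U$ has connected general fibers and its image meets every prime divisor.
\end{defi}

\begin{prop}\label{prop:full}
Let $k$ be countable and $U$ geometrically simply connected. Arbitrarily close to any isotropic point of $U(F_v)$ there passes a curve over $F_v$ that belongs to a full component.
\end{prop}

\begin{proof}
Embed $\bar F$ in $\bC$ and in $\bar F_v$. For a component $H$, let $\Div(H)$ be the set of prime divisors of $U_{\bar F}$ whose closure has degree zero on the curves of $H$. These degrees are never negative. A curve of $H$ can be moved so that its point at infinity is general in a component of $D$. It can also be moved off any divisor while its value at $0$ is kept fixed. Hence $\Div(H)$ is the finite set of prime divisors missed by $p(H)$.

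Let $\Cov(H)$ be the set of normal irreducible finite covers $U'\ra U_{\bar F}$, of degree greater than one, to which the geometric generic curve $\bA^1\ra U$ of $H$ lifts. Lifts specialize, so every curve of $H$ then lifts. This set is finite too. Indeed, take $x\in U(\bC)$ generic over $\bar F$ and a component $H_x$ of $p^{-1}(x)$. A lift of a curve of $H_x$ is determined by its value at $0$, so the dominant map $H_x\times\bA^1\ra U$ factors through $U'$. Thus all the fields $\bC(U')$ lie in one finite extension of $\bC(U)$.

If $\Div(H)$ and $\Cov(H)$ are empty then $H$ is full, as one sees by normalizing $U$ in $H\times\bA^1$.

Let $f$ be a curve over $F_v$ through the given point, and $H_1$ its component. We construct a second component $H_2$. Fix $h\in H_1(\bC)$. The smooth map $p:q^{-1}(q(h))\ra U$ is a topological fiber bundle outside some divisor $Z$, and its fibers there are nonempty with finitely many components. Enlarge $Z$ to contain the members of $\Div(H_1)$ and the branch loci of the members of $\Cov(H_1)$.

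As $U$ is simply connected, $\pi_1(U\setminus Z)$ is generated by the boundaries of finitely many small discs transverse to $Z$, joined by paths to a base point. Include a disc for each component of $Z$. Regard this configuration as a map from a planar tree of discs and arcs. Apply Lemma~\ref{lemm:mergelyan} and uniformize a thin neighborhood. We get a holomorphic map $g$, defined near the closed unit disc, such that
\begin{itemize}
\item the center and the boundary map to $U\setminus Z$;
\item the image meets each component of $Z$;
\item loops in the disc avoiding $g^{-1}(Z)$ generate $\pi_1(U\setminus Z)$.
\end{itemize}
These properties survive small perturbations, and also the substitution $b\mapsto b^l$ in the disc. For suitable $l$, the boundary loop of $g(b^l)$ lifts to a loop in $q^{-1}(q(h))$, which Lemma~\ref{lemm:mergelyan} makes holomorphic.

Together with the constant section $h$, this is a gluing datum for the constant family over $\bP^1$, with $P=\{\infty\}$ and $T$ two points of the disc. Apply Proposition~\ref{prop:glue} with $\cE=s^*\cT_X(-\log D)$. We obtain a very free $\bA^1$-curve $s$ that approximates $g(b^l)$ on a slightly smaller disc. It meets every member of $\Div(H_1)$ and lifts to no member of $\Cov(H_1)$. Its component $H_2$ therefore satisfies
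$$\Div(H_1)\cap\Div(H_2)=\Cov(H_1)\cap\Cov(H_2)=\emptyset.$$

The curves of $H_1$ and $H_2$ meet the same component of $D$. After moving $f$ slightly over $F_v$, there is $f'\in H_2(\bar F_v)$ with $f'(\infty)=f(\infty)$. Let $H$ be the component of the smoothings in Lemma~\ref{lemm:sum}. Degrees add, so $\Div(H)$ is empty.

Suppose $U'\in\Cov(H)$. Since $q$ is smooth, we can deform the comb so that $f$, or $f'$, becomes generic in its component. By specialization, the corresponding tooth lifts to $U'$. As $U'$ is unramified over the value of this tooth at $0$, the lift descends from the multiple cover to the curve itself. So $U'\in\Cov(H_1)\cap\Cov(H_2)$, a contradiction.
\end{proof}

\section{Spaces of sections and stabilization}
\label{sect:sections}

We now adopt the assumptions of Theorem~\ref{theo:second} and embed $\bar k$ in $\bC$. Choose $f$ as in Proposition~\ref{prop:full}, with $f(0)$ in a box around $x_v$. Let $H$ be its component over $F$. Let $B'\ra B$ correspond to the algebraic closure of $F$ in $F(H)$.

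Shrink $\Omega$ to a basic open set. Choose a finite set of places $T\not\ni v$, of degree at least $\mathsf g(B)+\deg v$, so large that over $B^\circ=B\setminus(T\cup\{v\})$:
\begin{itemize}
\item $(X,D)$ and $H$ spread out to smooth families $(\cX,\cD)$ and $\cH$, the curve $B'$ is \'etale, and $\cU^\circ=\cX\setminus\cD$ is a topological fiber bundle;
\item the factors of $\Omega$ are the sets $\cU^\circ(\cO_w)$;
\item there are a divisor $Z\subset\cU^\circ$ and a closed set $Z_2\subset Z$, of codimension at least two in $\cU^\circ$ and with $Z\setminus Z_2$ smooth over $B^\circ$, such that $p:\cH\ra\cU^\circ\times_BB'$ is surjective away from $Z_2$ and is a topological fiber bundle with connected fibers away from $Z$.
\end{itemize}
At each $w\in T$ choose a box around $x_w$ allowed by $\Omega$. Inside it choose a smaller box whose special fiber misses the closure of $Z$. The smaller boxes extend $\cU^\circ$ to a smooth model $\cU$ over $B\setminus\{v\}$.

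Next we choose models at $v$. Let $t$ be a uniformizer, and $y_1,\ldots,y_n$ \'etale coordinates at $f(\infty)$ with $D=\{y_n=0\}$. The functions $\gamma_i(\kappa)=y_i(\kappa(\infty))$, $i<n$, extend to \'etale coordinates $(\gamma,\eta)$ on $H$ at $f$. We have
$$y_i(\kappa(z))=\gamma_i+z^{-1}\phi_i\quad(i<n),\qquad y_n(\kappa(z))=z^{-e}\phi_n,$$
with the $\phi_i$ regular at $(f,\infty)$. Rescale $y_n$ so that $\phi_n(f,\infty)\equiv1\bmod t$.

Extend $\cH$ over $v$ by the box of radius $|t|^m$ around $f$, with $m\gg0$. For $N\gg m$, extend $\cU$ to $\cU_N\ra B$ using the box
$$y_i\in\gamma_i(f)+t^m\cO_v\quad(i<n),\qquad y_n\in t^{Ne}\cO_v$$
in $X$, with the closure of $D$ removed. We consider only such $N$.

Let $\cV_N$ be the fiber product of $\cH$ with the total space of $\cO_B(Nv)$. Its sections are pairs $h=(\kappa,a)$, where $a$ has a pole of order at most $N$ at $v$. We put $h(z)=\kappa(a+z)$ and $u=t^Na$. By the expansions above, $p:\cV_N\ra\cU_N$ is regular along $\{t=0,\ u\ne0\}$. In the rescaled coordinates of the boxes, which we use from now on, it is given there by
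\begin{equation}\label{eqn:local}
(\gamma,\eta,u)\mapsto(\gamma,u^{-e})\in\bA^{n-1}\times\bG_m.
\end{equation}

\begin{defi}
Let $M_N$ be the $k$-scheme of pairs $(s,u)$, where $s$ is a section of $\cU_N$ with $H^1(B,s^*\cT_{\cU_N/B}(-T))=0$, and $u$ is a unit on $v$ such that $u^{-e}$ is the last coordinate of $s(v)$.
\end{defi}

We usually omit $u$ from the notation. The scheme $M_N$ is smooth, with quasi-projective components. By Riemann--Roch and the bound on $\deg T$, the vanishing holds with $T$ replaced by any effective divisor of degree at most $\deg v$. So the evaluation $M_N\times B^\circ\ra\cU^\circ$ and the map $u:M_N\ra\mathrm{Res}_{k(v)/k}\bG_m$ are smooth.

Pass to complex points, and let $P\subset B(\bC)$ lie over $v$. By \eqref{eqn:local}, a point of $M_N(\bC)$ has holomorphic {\em lifts} $h$ to $\cV_N$ near $P$ with the prescribed value of $u$. There is exactly one for each choice of the germ $\eta(h)$.

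A {\em marked section} is a continuous section $g$ of $\cU$ over $B\setminus P$, together with a germ at $P$ of a continuous section $h$ of some $\cV_N$, such that $p(h)=g$ off $P$. We may increase $N$ freely. The germs of sections of $\cU$ at $T$ and of $\cV_N$ at $P$ form vector spaces in the box coordinates. So one marked section can be deformed to agree with another near $T\cup P$, and their difference is then a well-defined class
$$\delta(g,g')\in A:=H_2(\cU^\circ(\bC),\bZ).$$

The fibers $\cU_b$ over $B^\circ$ are simply connected and $B^\circ$ is homotopic to a graph. Hence marked sections exist, and
$$A=H_0(B^\circ,H_2(\cU_b))=H^2_c(B^\circ,\pi_2(\cU_b)).$$
By obstruction theory, $\delta$ makes the set of homotopy classes of marked sections a torsor under $A$. Each component of $M_N(\bC)$ determines a homotopy class.

For $N'>N$ and a disc system $\Delta$, let $\cS(\Delta)$ be the set of pairs of sections, $g$ of $\cU$ over $\overline{B\setminus\Delta}$ and $h=(\kappa,a)$ of $\cV_{N'}$ over $\Delta$, with $g=p(h)$ on $\partial\Delta$. The conventions of Section~\ref{sect:gluing} apply. Let $\cS^*(\Delta)$ be the subset where $t^{N'}a$ has no zero on $P$.

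\begin{lemm}\label{lemm:st}
There is a map $\st:\pi_0(M_N(\bC))\ra\pi_0(M_{N'}(\bC))$ with the following property. If $h$ is a lift of $s\in M_N(\bC)$, holomorphic near $\Delta$, then all points of $\cS^*(\Delta)$ near $(s,h)$ lie in $\st[s]$. This map preserves homotopy classes and commutes with $G$.
\end{lemm}

\begin{proof}
The map $p:\cV_N\ra\cU_N$ is a submersion along $h$, and $H^1(s^*\cT_{\cU_N/B}(-T))=0$. So the linearization of $g=p(h)$ is onto, even on variations that vanish on $T$ and come from $\cV_N$. Hence $\cS(\Delta)$ is a manifold near $(s,h)$, and $t^{N'}a|_P$ is a submersion to $\bC^P$. The part of $\cS^*(\Delta)$ in a small ball is therefore nonempty and connected. It consists of sections of $\cU_{N'}$, which are algebraic by GAGA. They lie in $M_{N'}$ by the last argument of Proposition~\ref{prop:glue}.

The component so obtained is unchanged when $\Delta$ shrinks, and is locally constant in $(s,h)$. Scaling $\eta(h)$ to zero shows that it is independent of the lift. This defines $\st$, and homotopy classes are preserved by construction.

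For the Galois action we describe $\st$ algebraically. Take the lift with $\eta=0$ and a small $\Delta$. Let $\cS_0\subset\cS(\Delta)$ be the germ at $(s,h)$ defined by $\eta=0$. Glue $s^*\cT_{\cU/B}$, via $dp$, to the pull-back by $h$ of the relative tangent bundle of $\{\eta=0\}\subset\cV_{N'}$. This gives a bundle $\cE\supset s^*\cT_{\cU_N/B}$ of the same rank. So $H^1(\cE)=0$, and $\cS_0$ is smooth with tangent space $H^0(\cE)$.

Consider also the deformations, over Artin local algebras, of the algebraic section $s|_{B\setminus P}$ and of the formal section $h$ of $\{\eta=0\}\subset\cV_{N'}$ at $P$, subject to $s=p(h)$. This functor is smooth with the same tangent space. The completion of $\cS_0$ maps to it, because $p(h)$ is meromorphic at $P$. So the two are isomorphic.

Let $J_i$ record the $i$-jet of a section along $T$ and the value $t^{N'}a|_P$. It takes values in a $k$-variety. The Zariski closure of $J_i(\cS_0)$ depends only on the completion of $\cS_0$, so its formation commutes with every $\sigma\in\mathrm{Aut}(\bC/k)$.

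Let $V(s)\subset M_{N'}$ be the Zariski closure of $\cS_0\cap\cS^*(\Delta)$; it is irreducible. Then $J_i(\sigma V(s))$ and $J_i(V(\sigma s))$ are dense constructible subsets of the same irreducible variety, so they meet. For $i\gg0$ the map $J_i$ is injective on $\sigma V(s)\cup V(\sigma s)$. Hence these two varieties meet, and $\sigma\,\st[s]=\st[\sigma s]$.
\end{proof}

\begin{theo}\label{theo:components}
\
\begin{enumerate}
\item Every marked section is homotopic to a point of $M_N(\bC)$, for all $N\gg0$.
\item Homotopic points $s_0,s_1\in M_N(\bC)$ have the same image in $\pi_0(M_{N'}(\bC))$, for all $N'\gg0$.
\end{enumerate}
\end{theo}

\begin{proof}
We begin with (2). As evaluation is smooth, we may move $s_0,s_1$ in their components so that they miss $Z_2$. Neither lies in $Z$, by the choice of the boxes at $T$. Take a homotopy $(g_\tau,h_\tau)$ that interpolates linearly near $T\cup P$. There is a union $K_0$ of closed discs around $T$ near which $g_\tau$ is holomorphic and misses $Z$. There are disc systems $\Delta_0\subset\mathrm{int}\,\Delta_1$ near which $h_\tau$ is a holomorphic section of $\cV=\cV_N$.

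\smallskip
{\em Step 1: a continuous lift on a cut surface.}
Put $\Sigma=B\setminus\mathrm{int}(K_0\cup\Delta_1)$. Perturb $g$ for $0<\tau<1$, away from $K_0\cup\Delta_0$, and let $h$ follow on $\Delta_1$. By jet transversality we can arrange, near $\Sigma$ and for these $\tau$, that $g$ misses $Z_2$, that $g$ is transverse to $Z$, and that $\partial_\tau g$ is nowhere tangent to $Z$. Indeed, the first and third conditions fail in real codimension at least four, and the source has dimension three.

Consequently each path $\tau\mapsto g_\tau(b)$ is off $Z$ at a dense set of times. The set $E$ of points $b$ whose path meets $Z$ is closed and nowhere dense.

Each such path lifts to $\cV$, over any given point of $B'$ above $b$. Indeed, it lifts locally because $p$ is a surjective submersion away from $Z_2$. Local lifts can be spliced at times when the path is off $Z$, since there $p$ is a bundle with connected fibers. The lift then extends to all nearby $b$.

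So we can triangulate $\Sigma$ in such a way that $g_\tau$ lifts over each triangle, in each sheet of $B'$. After moving the triangulation and $\partial\Delta_1$ slightly, each edge has an interior point outside $E$. Regard the components of $\Delta_1$ as further faces, and choose a spanning forest of the dual graph rooted at them.

Working outward from the roots, choose a lift on each triangle in the sheet used by its parent. Modify it near a point of the common edge outside $E$, so that it agrees with the lift of the parent along a subarc. Let $\Gamma$ be the union of the edges with these open subarcs removed. We have extended $h_\tau$ to a continuous lift of $g_\tau$ on the compact surface obtained by cutting $B\setminus\mathrm{int}\,K_0$ along $\Gamma$. Every component of this surface meets $P$.

\smallskip
{\em Step 2: gluing data.}
The families $g_\tau,h_\tau$ are now fixed, and all the approximations below can be made arbitrarily close to them. Triangulate $B\setminus\mathrm{int}(K_0\cup\Delta_0)$ very finely, with $\Gamma$ as a subcomplex. On each triangle, $h_\tau$ is close to a family of holomorphic sections of $\cV$ that lifts $s_0,s_1$ at $\tau=0,1$. This follows from Lemma~\ref{lemm:mergelyan} for a single point, and compactness.

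Apply Lemma~\ref{lemm:mergelyan} to $g_\tau$ on the union of $K_0$ and the $1$-skeleton. We get a family $g'_\tau$, holomorphic and close to $g_\tau$ on a neighborhood $O$ of that set, with $g'_i=s_i$ for $i=0,1$.

Shrink the triangles slightly, so that they become disjoint but still cover $B$ together with $O$ and $\Delta_0$. Join them by short arcs along a spanning forest of the new dual graph, rooted at the components of $\Delta_0$ and not crossing $\Gamma$. Let $L$ be the union of $\Delta_0$, the shrunken triangles and the arcs.

Use $h_\tau$ on $\Delta_0$ and its holomorphic approximations on the triangles. Interpolate along the arcs, through lifts of $s_i$ when $\tau=i$. Apply Lemma~\ref{lemm:mergelyan}, first to $p$ at $\tau=0,1$ and then to $\cV\ra B$. This gives $h'_\tau$, holomorphic near $L$ and close to $h_\tau$, with $h'_i$ a lift of $s_i$. A suitable thin neighborhood of $L$ is a disc system $\Delta$, and $\overline{B\setminus\Delta}\subset O$.

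On $\partial\Delta$, the pair $(g'_\tau,q(h'_\tau))$ is close to $(p,q)(h'_\tau)$, with equality for $\tau=0,1$. Moreover $h'_\tau$ stays there in a fixed compact set on which $(p,q)$ is a submersion. So the pair has a continuous lift $f_\tau$ close to $h'_\tau$, with $f_i=h'_i$. Lemma~\ref{lemm:mergelyan} makes this lift holomorphic. Thus $(g'_\tau,f_\tau,h'_\tau)$ is a family of gluing data.

\smallskip
{\em Step 3: the ends.}
For $i=0,1$ and $0\le\eps\le1$, consider the equation
$$g=h(\eps\psi^{N'})\ \text{ on }\partial K,$$
where $g$ is a section of $\cU$ over $K$ and $h$ is a section of $\cV_N$ over $R\cup W$. The function $\eps\psi^{N'}|_{\partial K}$ is uniformly small for $N'\gg0$. The linearization at $(s_i,h'_i)$ is onto, as in Lemma~\ref{lemm:st}. So there are solutions, continuous in $\eps$, which equal $(s_i,h'_i)$ at $\eps=0$ and tend to it as $N'\ra\infty$.

For $\eps>0$ they form a path in $M_{N'}(\bC)$, which lies in $\st[s_i]$ by Lemma~\ref{lemm:st}. For $\eps=1$ they solve \eqref{eqn:glue}, with exponent $N'$ and $f=h|_R$. Proposition~\ref{prop:glue} joins these two solutions by a path in $M_{N'}(\bC)$. This proves (2).

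\smallskip
For (1), make the marked section $(g,h)$ holomorphic near $T\cup P$, and carry out Steps 1 and 2 without the parameter and the end conditions. For all $N\gg0$, Proposition~\ref{prop:glue} gives a point of $M_N(\bC)$, glued from sections $g^N,f^N,h^N$ close to $g,h,h$. We check its homotopy class.

On $\partial W$ the sections $f^N$ and $h^N$ are close, and lie in the same fibers of the submersion $q_{\psi^{-N}}$. Deform $f^N$ near $\partial W$, staying in these fibers on $\partial W$, until the two agree there. Over $R\cup W$ the marked section now has the form $\tilde h(\psi^N)$, with $\tilde h$ continuous and close to $h$. Deform $\psi^N$ linearly, relative to $\partial K$, to a small function supported near $\partial K$. The result is uniformly close to $(g,h)$, hence homotopic to it.
\end{proof}

\section{Simply connected case}

We prove Theorem~\ref{theo:second} by finding a $G$-invariant component of some $M_N$. The group $G$ acts on the geometric components with finite orbits. Since $H_1(\cU^\circ(\bC),\bZ)=H_1(B^\circ(\bC),\bZ)$ is free, we have
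$$H^2(\cU^\circ_{\bar k},C(1))=\Hom(A,C)$$
for finite $C$. This defines an action of $G$ on $\hat A=A\otimes\hat\bZ$ for which these identifications are equivariant. The group $A$ is finitely generated, so it embeds in $\hat A$.

Given finitely many geometric components of $M_N$, a general $u\in k(v)^*$ is attained on each of them, because the map $u$ is smooth. Let $\cZ\ra B$ be the $k$-model obtained from $\cU_N$ by imposing $t^{-Ne}y_n\equiv u^{-e}$ at $v$. All its fibers over $T\cup\{v\}$ are affine spaces. So every $\chi\in\Hom(A,C)$ extends to a class $\tilde\chi\in H^2(\cZ_{\bar k},C(1))$.

Let $s,s'\in M_N(\bar k)$ have this value of $u$. Interpolating their lifts linearly gives germs of sections of $\cZ$. Hence $\delta(s,s')$ maps to $[s']-[s]$ in $H_2(\cZ(\bC),\bZ)$, and
\begin{equation}\label{eqn:delta}
\chi(\delta(s,s'))=s'^*\tilde\chi-s^*\tilde\chi\in H^2(B_{\bar k},C(1))=C.
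\end{equation}
It follows that $\delta(\sigma s,\sigma s')=\sigma\delta(s,s')$ in $\hat A$, for any two components of $M_N$ and any $\sigma\in G$.

By Theorem~\ref{theo:components}(1), every element of $A$ is such a difference for some $N$. So $G$ preserves $A$ and acts on it through a finite quotient. Fix a component $[s]$ of some $M_N$. Then
$$\theta_\sigma=\delta(s,\sigma s)$$
is a continuous cocycle with values in $A$. By Lemma~\ref{lemm:st}, it does not change when $[s]$ is replaced by $\st[s]$.

\begin{lemm}
The cocycle $\theta$ is a coboundary.
\end{lemm}

\begin{proof}
Choose $u$, $\cZ$ and a representative $s$ as above. The conjugates of $s$ have the same $u$. Let $\chi:A\ra C$ be equivariant, where $C$ is one of the modules in Definition~\ref{defi:unob}. Since $k$ has cohomological dimension at most one, $\chi$ comes from a class $\xi\in H^2(\cU^\circ,C(1))$.

For $w\in T$, the residue of $\xi$ along $\cZ_w$ is $\partial_w\xi(x_w)$, by constancy on boxes. At $v$ it is
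$$\partial_v\xi(f(ut^{-N}))=\partial_v\xi(f(0))=\partial_v\xi(x_v),$$
where $u$ is lifted to $\cO_v$ and we use the homotopy invariance of \'etale cohomology. For $w\in B^\circ$ we have $\partial_w\xi(x_w)=0$, as $x_w$ is integral.

By reciprocity and \eqref{eqn:gysin}, some class in $H^2(B^\circ,C(1))$ has the same residues as $\xi$. Subtracting it does not change $\chi$, because $B^\circ$ is affine. The difference extends to $\cZ$. Thus $\chi$ has a $G$-invariant extension $\tilde\chi$, and \eqref{eqn:delta} gives
$$\chi(\theta_\sigma)=\sigma c-c,\qquad c=s^*\tilde\chi.$$

Both $\theta$ and the action factor through a finite quotient $G_0$. Taking $C=A/lA$ shows that $\theta$ is a coboundary modulo every $l$. The coboundaries form a subgroup of the finitely generated group of maps $G_0\ra A$, and every such subgroup is closed in the profinite topology. Hence $\theta$ is a coboundary.

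If $G$ is procyclic with generator $\sigma$, we use only $C=\bZ/l$. Every homomorphism $A/(\sigma-1)A\ra\bZ/l$ then kills $\theta_\sigma$. So $\theta_\sigma\in(\sigma-1)A$, and again $\theta$ is a coboundary.
\end{proof}

Write $\theta_\sigma=\beta-\sigma\beta$ with $\beta\in A$. After stabilizing $[s]$, Theorem~\ref{theo:components}(1) gives a component $[s']$ of the same $M_N$ with $\delta(s,s')=\beta$. Then
$$\delta(s',\sigma s')=-\beta+\theta_\sigma+\sigma\beta=0.$$
By Theorem~\ref{theo:components}(2), the finitely many conjugates of $[s']$ have the same image in $\pi_0(M_{N'}(\bC))$ for $N'\gg0$. As $\st$ commutes with $G$, this image is a geometrically integral $k$-variety $M$.

Since $k$ is PAC, $M(k)$ is Zariski dense in $M$. Each of its points is a section of $\cU$ over $B\setminus\{v\}$, so it lies in $\Omega$. By \eqref{eqn:local} and Hensel's lemma it has the form $\kappa(a)$ with $\kappa\in H(F_v)$ and $a\in F_v$, so it is isotropic at $v$. The evaluation $M\times B^\circ\ra\cU^\circ$ is dominant, so these points are Zariski dense in $U$. This proves Theorem~\ref{theo:second}, and with it Theorems~\ref{theo:main} and~\ref{theo:intro}. \qed

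\end{document}
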